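\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\def\C{\mathbb{C}}
\def\M{\mathbb{M}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\K{\mathcal{K}}
\def\Cstar{\mathrm{C}^*}
\def\id{\mathrm{id}}
\def\diag{\operatorname{diag}}

\title[Conditional Projectivity and the Lifting Property]{Conditional Projectivity and the Lifting Property: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Courtney proved that a separable unital $\Cstar$-algebra with a conditionally projective unital map from $\C^N$ has the Local Lifting Property. We give a short proof in which a computation with $N\times N$ matrices replaces the arguments involving $K$-theory, real rank zero, and the Calkin algebra. The proof yields the Lifting Property itself. In particular, the universal $\Cstar$-algebras of algebraic contractions have the Lifting Property, which answers a question from Courtney's article.
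\end{abstract}

\maketitle

\section{Introduction}
Kirchberg's Lifting Property (LP) for a $\Cstar$-algebra $A$ asks that completely positive contractive (cpc) maps from $A$ into quotients lift to cpc maps. His Local Lifting Property (LLP) asks for such lifts only on finite-dimensional operator systems (\cite{Kir93}). The classical examples with the LP are the separable nuclear $\Cstar$-algebras (\cite{CE76}) and the full $\Cstar$-algebras of countable free groups (\cite{Kir94}). More recent ones can be found in \cite{ES, FW}.

In \cite[Theorem 3.7]{Cou21}, Courtney showed that a separable unital $\Cstar$-algebra $A$ has the LLP whenever there is a conditionally projective unital $^*$-homomorphism $\C^N\to A$. This hypothesis guarantees that a $^*$-homomorphism from $A$ into a quotient lifts as soon as $N$ distinguished orthogonal projections do. By work of Loring and Shulman (\cite{LS14}), it holds for the universal $\Cstar$-algebras of algebraic contractions. Whether these have the LP is left open at the end of \cite[Section 3]{Cou21}.

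The difficulty is that projections need not lift. Courtney uses Ozawa's Calkin algebra criterion for the LLP to reduce to one particular surjection of multiplier algebras, and then proves that orthogonal projections lift along that surjection. This requires an analysis of its kernel, the Brown-Pedersen theory of real rank zero, a simplicity theorem of R{\o}rdam and Lin for corona algebras, Brown's stable isomorphism theorem, and the vanishing of two $K_0$-groups. We know of no other proof in the literature.

In this article, we avoid all of these ingredients by changing the surjection. Given a quotient map $B\to Q$ and orthogonal projections $p_1,\dots,p_N\in Q$ with sum $p$, consider the matrices in $\M_N(B)$ whose images commute with $\diag(p_1,\dots,p_N)$. They form a $\Cstar$-algebra which surjects onto $pQp$, and along this surjection the $p_i$ lift to the scalar diagonal matrix units. Conditional projectivity therefore applies, and a compression brings the resulting lift back to $B$. Since this works for every quotient map, we obtain the LP (Theorem \ref{main}).

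The part of Courtney's proof that we keep is Kirchberg's reduction from cpc maps to $^*$-homomorphisms (\cite[Lemma 3.3]{Kir94}), which we prove below from textbook facts. Our matrix construction has precedents as well. It is a form of Naimark's dilation, combined with the computation underlying Choi's multiplicative domains (see \cite{Pau02} for both). The principle that a dilation of a cpc lift of a $^*$-homomorphism is block diagonal modulo the ideal goes back to Arveson (\cite{Arv74}). Closest to our approach is its use by Enders and Shulman (\cite[Theorem 3.1]{ES}), who characterize the LP by the liftability of $^*$-homomorphisms after a second $^*$-homomorphism is added as a direct summand. Here we dilate only on $\C^N$, and we place the complementary summand in the kernel of the new surjection, so that it never has to be extended to $A$.

Section \ref{prelim} contains the definitions. In Section \ref{sec main}, we prove the theorem and apply it to algebraic contractions (Corollary \ref{poly}). In Section \ref{sec Pn}, we use the same construction to shorten the proof of the other principal result of \cite{Cou21}, the LP for Pythagorean $\Cstar$-algebras.

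\section{Preliminaries}\label{prelim}

Maps between $\Cstar$-algebras are not assumed to be unital unless we say so. We write $B^+$ for the algebra obtained by adjoining a new unit to $B$.

\subsection{Lifting cpc maps}
Let $\pi:B\to Q$ be a surjective $^*$-homomorphism. A {\it lift} of a map $\phi$ into $Q$ is a map $\psi$ into $B$ with $\pi\psi=\phi$.

\begin{definition}
A unital $\Cstar$-algebra $A$ has the {\it LP} if, for every such $\pi$, each cpc map $\phi:A\to Q$ has a cpc lift. It has the {\it LLP} if, for every such $\pi$ and $\phi$, the restriction of $\phi$ to each finite-dimensional operator system in $A$ has a cpc lift.
\end{definition}

The LP implies the LLP by restriction.

We also write $\pi$ for the entrywise map on matrices. Any column $w\in\M_{n,1}(Q)$ with $\|w\|\leq 1$ lifts to a column $v\in \M_{n,1}(B)$ with $\|v\|\leq 1$. Indeed, choose any lift $u$, and take
\begin{equation}\label{column}
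v=u\,g(u^*u),\qquad\text{where } g(t)=\max(1,t)^{-1/2}.
\end{equation}

\subsection{Lifting $^*$-homomorphisms}

\begin{definition}[\cite{ELP}]
A $^*$-homomorphism $\alpha:C\to A$ is {\it conditionally projective} if the following holds. Whenever $q:D\to R$ is a surjective $^*$-homomorphism, and $\phi:A\to R$ and $\rho:C\to D$ are $^*$-homomorphisms with $q\rho=\phi\alpha$, there is a $^*$-homomorphism $\psi:A\to D$ with $q\psi=\phi$ and $\psi\alpha=\rho$.
\end{definition}

We will apply this only when all the given algebras and maps are unital, so it does not matter whether the definition is read in the unital or the non-unital category. We will not need the identity $\psi\alpha=\rho$.

\begin{example}[{\cite[Remark 12]{LS14}}]\label{LS}
Let $c>0$, and let $f\in\C[z]$ be a non-constant polynomial with a root in the open disk of radius $c$ about $0$. For some $N\geq 1$, there is a conditionally projective unital $^*$-homomorphism from $\C^N$ to the universal unital $\Cstar$-algebra
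$$A_{f,c}=\Cstar_u\langle x:\|x\|\leq c,\ f(x)=0\rangle.$$
This builds on Hadwin's lifting theorem for algebraic elements (\cite{Had95}).
\end{example}

\subsection{Multiplier Algebras}
Let $\K$ denote the compact operators on $\ell^2$, and let $B$ be unital. We identify the multiplier algebra $M(\K\otimes B)$ with the algebra $\L(\H_B)$ of adjointable operators on the Hilbert module $\H_B=B\oplus B\oplus\cdots$. Taking the upper left entry gives a cpc map $T\mapsto T_{11}$ from $M(\K\otimes B)$ to $B$. Our reference for this material is \cite{Lan95}.

\section{Conditional Projectivity and the Lifting Property}\label{sec main}

We first recall why it is enough to find cpc lifts of $^*$-homomorphisms. The new argument, which produces these lifts, is in Section \ref{new}.

\subsection{Reduction to $^*$-homomorphisms}
The reduction rests on two classical theorems. The first is the noncommutative Tietze Extension Theorem (\cite{APT}, \cite[Proposition 6.8]{Lan95}), which we state for the $\sigma$-unital algebra $\K\otimes B$.

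\begin{theorem}\label{Tietze}
If $\pi:B\to Q$ is a surjective $^*$-homomorphism of unital $\Cstar$-algebras, then $\id_\K\otimes\pi$ extends to a surjective $^*$-homomorphism $\hat\pi:M(\K\otimes B)\to M(\K\otimes Q)$. It satisfies $\hat\pi(T)_{11}=\pi(T_{11})$.
\end{theorem}

The second is Kasparov's version of Stinespring's theorem (\cite[Theorem 3]{Kas80}). We do not need a unital dilation, and so the usual derivation takes only a few lines.

\begin{theorem}[Kasparov]\label{Kasparov}
If $A$ and $Q$ are unital $\Cstar$-algebras, $A$ is separable, and $\phi:A\to Q$ is cpc, then there is a $^*$-homomorphism $\Phi:A\to M(\K\otimes Q)$ with $\Phi(a)_{11}=\phi(a)$ for all $a\in A$.
\end{theorem}

\begin{proof}
The unital extension of $\phi$ to $A^+$ is completely positive (\cite[Proposition 2.2.1]{BO}). Its GNS construction (\cite[Theorem 5.2]{Pas73}) gives a countably generated Hilbert $Q$-module $E$, a $^*$-homomorphism $\sigma:A\to\L(E)$, and $\xi\in E$ with $\langle\xi|\xi\rangle=1$ and $\langle\xi|\sigma(a)\xi\rangle=\phi(a)$. Then $E=\xi Q\oplus E_0$, where $\xi Q\simeq Q$ and $E_0$ is countably generated. By the stabilization theorem (\cite[Theorem 2]{Kas80}), $E_0\oplus\H_Q\simeq\H_Q$. So we may identify $E\oplus \H_Q$ with $\H_Q$ in such a way that $\xi$ is the first basis vector. Take $\Phi=\sigma\oplus 0$.
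\end{proof}

The next argument is Kirchberg's (\cite[Lemma 3.3]{Kir94}; see also \cite[Theorem 13.1.3]{BO}).

\begin{proposition}\label{reduction}
Let $A$ be a separable unital $\Cstar$-algebra. If every $^*$-homomorphism from $A$ into a quotient of a unital $\Cstar$-algebra has a cpc lift, then $A$ has the LP.
\end{proposition}

\begin{proof}
Let $\pi:B\to Q$ be a surjective $^*$-homomorphism and $\phi:A\to Q$ a cpc map. We may assume $B$ is unital, since a lift of $\phi$ along $B^+\to Q^+$ necessarily takes values in $B$. Take $\hat\pi$ and $\Phi$ from Theorems \ref{Tietze} and \ref{Kasparov}. By hypothesis, there is a cpc map $\Psi:A\to M(\K\otimes B)$ with $\hat\pi\Psi=\Phi$. Then $a\mapsto\Psi(a)_{11}$ is cpc, and $\pi(\Psi(a)_{11})=\Phi(a)_{11}=\phi(a)$.
\end{proof}

\subsection{Changing the surjection}\label{new}

\begin{lemma}\label{key}
Let $\pi:B\to Q$ be a surjective $^*$-homomorphism of unital $\Cstar$-algebras, and let $w\in\M_{n,1}(Q)$ be a column for which $p=w^*w$ is a projection. Put $e=ww^*$, and consider the unital $\Cstar$-algebra
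$$D=\{T\in\M_n(B):\pi(T)e=e\pi(T)\}.$$
Then $q(T)=w^*\pi(T)w$ defines a surjective unital $^*$-homomorphism $q:D\to pQp$, and there is a cpc map $\theta:D\to B$ with $\pi\theta=q$.
\end{lemma}

\begin{proof}
Since $w$ is a partial isometry, $ew=w=wp$. Thus $q$ is a $^*$-preserving linear map into $pQp$ with $q(1)=p$, and for $S,T\in D$,
$$q(S)q(T)=w^*\pi(S)\,e\,\pi(T)w=w^*\pi(ST)\,ew=q(ST).$$
If $y\in pQp$, then $wyw^*$ commutes with $e$. So any preimage $T\in \M_n(B)$ of $wyw^*$ belongs to $D$, and $q(T)=pyp=y$. Finally, lift $w$ to a contraction $v$ by \eqref{column}, and set $\theta(T)=v^*Tv$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a separable unital $\Cstar$-algebra, let $N\geq 1$, and let $\alpha:\C^N\to A$ be a conditionally projective unital $^*$-homomorphism. Then $A$ has the LP, and hence the LLP.
\end{theorem}

\begin{proof}
Let $\pi:B\to Q$ be a surjective $^*$-homomorphism of unital $\Cstar$-algebras. By Proposition \ref{reduction}, we need only find a cpc lift of a given nonzero $^*$-homomorphism $\phi:A\to Q$.

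Let $p_1,\dots,p_N$ be the images under $\phi\alpha$ of the minimal projections of $\C^N$, and let $w$ be the column with these entries. As the $p_i$ are pairwise orthogonal projections,
$$p:=w^*w=\sum_i p_i=\phi(1)\qquad\text{and}\qquad e:=ww^*=\diag(p_1,\dots,p_N).$$
Take $D$, $q$, and $\theta$ from Lemma \ref{key}, and view $\phi$ as a unital map into $pQp$. Scalar diagonal matrices commute with $e$, so $\rho(\lambda)=\diag(\lambda_11_B,\dots,\lambda_N1_B)$ defines a unital $^*$-homomorphism $\rho:\C^N\to D$. Moreover,
$$q\rho(\lambda)=\sum_i\lambda_ip_i=\phi\alpha(\lambda),$$
which says that the following square commutes.
\[
\begin{tikzcd}
\C^N \arrow[swap]{d}{\alpha}\arrow{r}{\rho} & D\arrow[two heads]{d}{q}\\
A \arrow[swap]{r}{\phi}\arrow[dashed]{ur}{\psi} & pQp
\end{tikzcd}
\]
Conditional projectivity gives a $^*$-homomorphism $\psi:A\to D$ with $q\psi=\phi$. Then $\theta\psi:A\to B$ is cpc, and $\pi\theta\psi=q\psi=\phi$.
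\end{proof}

We can now upgrade \cite[Corollary 3.8]{Cou21} from the LLP to the LP.

\begin{corollary}\label{poly}
For $f$ and $c$ as in Example \ref{LS}, the $\Cstar$-algebra $A_{f,c}$ has the LP.
\end{corollary}

\begin{proof}
The algebra is separable and unital, and Example \ref{LS} supplies the map required by Theorem \ref{main}.
\end{proof}

\section{Pythagorean $\Cstar$-algebras}\label{sec Pn}

Lemma \ref{key} also applies to the algebras
$$\P_n=\Cstar\langle x_1,\dots,x_n:\textstyle{\sum}\, x_i^*x_i=1\rangle$$
of Brothier and Jones (\cite{BJ}). The following result and the matrices in its proof are Courtney's (\cite[Proposition 4.1]{Cou21}). The lemma takes the place of her induction over $^*$-monomials.

\begin{proposition}
The $\Cstar$-algebra $\P_n$ has the LP whenever $n>1$.
\end{proposition}

\begin{proof}
Again, it suffices to find a cpc lift of a $^*$-homomorphism $\phi:\P_n\to Q$ along a surjection $\pi:B\to Q$ with $B$ unital. Put $p=\phi(1)$, and apply Lemma \ref{key} to the column $w$ with entries $p,0$, so that $e=\diag(p,0)$. By \eqref{column}, the $\phi(x_i)$ have lifts $y_i$ with $\sum y_i^*y_i\leq 1$. Let $d=(1-\sum y_i^*y_i)^{1/2}$ and
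$$Y_1=\begin{pmatrix}y_1&0\\ d&0\end{pmatrix},\qquad Y_2=\begin{pmatrix}y_2&0\\ 0&1\end{pmatrix},\qquad Y_i=\begin{pmatrix}y_i&0\\ 0&0\end{pmatrix}\quad(i\geq 3).$$
Since $\pi(d)=1-p$, we have $\pi(Y_i)e=\diag(\phi(x_i),0)=e\pi(Y_i)$ for every $i$. Hence $Y_i\in D$ and $q(Y_i)=\phi(x_i)$. As $\sum Y_i^*Y_i=1$, there is a $^*$-homomorphism $\psi:\P_n\to D$ with $\psi(x_i)=Y_i$. The $^*$-homomorphisms $q\psi$ and $\phi$ agree on the generators, so they are equal, and $\theta\psi$ is a cpc lift of $\phi$.
\end{proof}

\end{document}
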